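\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\too}{\longrightarrow}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\QK}{K}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Pretheories and the structure map of a torsor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the pull-back along the structure map of a torsor we give a short
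proof of the theorem of Gille--Zainoulline which extends the
Karpenko--Merkurjev theorem on rational cycles to equivariant pretheories.
The proof needs no homotopy invariance, no localization and no embedding
into a general linear group, so the theorem holds for every contravariant
functor.
\end{abstract}

\maketitle

\section{Introduction}

In the present note we give a direct proof of the main theorem of Gille and
Zainoulline \cite[Thm.~4.4]{GZ}. This theorem concerns algebraic groups
$H\subset G$, an $H$-equivariant pretheory $\hh_H$, and a $G$-torsor $E$ with
function field $K$. It says that a class on $G_K$ which comes from the point
also comes from $E$:
$$
\Image(\varphi_H^*)\subseteq\Image((\psi_E)_H^*)\quad\text{in }\bar\hh_H(G_K).
$$
Here $\varphi\colon G_K\to\pt$ is the structure map and
$\psi_E\colon G_K\to E$ is the orbit map of the generic point.

\smallbreak

For Chow groups the result is due to Karpenko and Merkurjev
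\cite[Thm.~6.4]{KM}. If $H$ is a Borel subgroup of a split semisimple group,
it means that the characteristic map takes values in rational cycles. In this
form it is used, for instance, to compare the $J$-invariant with the indexes
of Tits algebras \cite{QSZ}.

\smallbreak

The only proof of the general statement known to us is the one in
\cite[\S4]{GZ}, which is modelled on \cite[\S6]{KM}. It embeds $G$ into a
group $S=\GL_n$ and has four steps. Homotopy invariance and localization show
that $\hh_H(\pt)\to\hh_H(S)$ is onto. It follows that right translations act
trivially on $\hh_H(S)$. A result of \cite{KM} supplies an equivariant map
$\rho\colon E\to S$. Finally, $\rho\circ\psi_E$ is compared with the embedding
of $G$ by means of a translation over $K$.

\smallbreak

We show that all four steps can be omitted. If $\pi\colon E\to\pt$ is the
structure map, then $\varphi=\pi\circ\psi_E$, and so
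$$
\varphi_H^*=(\psi_E)_H^*\circ\pi_H^*
$$
(see Theorem~\ref{main}). Since only functoriality is used, the theorem also
holds for theories in which restriction to an open subset is not surjective,
such as higher equivariant $K$-theory and equivariant cycle cohomology. The
axioms of a pretheory enter only in the complementary statement
\cite[Cor.~4.6]{GZ}, that equality holds for a generic torsor. We deduce it
from the same formula (see Corollary~\ref{generic}).

\smallbreak

The argument is formal, and its ingredients are not new. It is well known
that representations of a subgroup give vector bundles on the twisted
homogeneous variety; see e.g.\ Panin \cite{Pa}. This construction is the map
$\pi_H^*$ for $\QK_0$. The surjectivity argument in Corollary~\ref{generic}
is that of \cite{KM} and \cite{GZ}, and Karpenko \cite{Ka} uses it to find
generators of Chow rings of generically twisted flag varieties. Our only
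contribution is the observation that $\pi_H^*$ by itself proves the general
theorem.

\smallbreak

The note has three further sections. Section~2 contains the definitions
needed to state the theorem, and Section~3 contains the proofs. In Section~4
we recover the usual statements on rational classes for Chow groups and
$\QK_0$.

\medbreak

\begin{ntt}[\bf Notations]
We keep the conventions of \cite{GZ}; our numbered references to that paper,
and our account of its proof, refer to the arXiv version. We fix a field $k$
and put $\pt=\Spec k$. Varieties are quasi-projective, algebraic groups are
smooth and affine, subgroups are closed, and groups act on the left. Products
are taken over $k$. An essentially smooth scheme is a localization of a
smooth variety.
\end{ntt}

\section{Presheaves and pretheories}

In this section we recall the objects which occur in the theorem. Let $H$ be
an algebraic group over $k$.

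\begin{dfn}
An {\it $H$-presheaf} over $k$ is a contravariant functor $\hh_H$ from the
category of smooth $H$-varieties and flat equivariant morphisms to the
category of abelian groups. We write $f_H^*$ for $\hh_H(f)$. If
$\mathcal U=\varprojlim U_i$ is the limit of a filtered system of $H$-stable
open subvarieties of a smooth $H$-variety, we put
$$
\bar\hh_H(\mathcal U)=\varinjlim\hh_H(U_i).
$$
\end{dfn}

\begin{dfn}[{\cite[Defs.~2.1, 2.2]{GZ}}]
An {\it $H$-equivariant pretheory} is a functor $\hh_H$ as above which is
defined on all equivariant morphisms and has two properties:
\begin{itemize}
\item[(H)] $\hh_H(\pt)\to\hh_H(\A^m_k)$ is bijective for every action of $H$
on an affine space $\A^m_k$;
\item[(L)] $\hh_H(X)\to\hh_H(U)$ is surjective for every $H$-stable open
subvariety $U$ of a smooth $H$-variety $X$.
\end{itemize}
A pretheory is {\it essential} if it extends to essentially smooth
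$H$-schemes and flat equivariant morphisms in such a way that
\begin{itemize}
\item[(C)] $\bar\hh_H(\mathcal U)\to\hh_H(\mathcal U)$ is surjective for every
localization $\mathcal U=\varprojlim U_i$ of a smooth irreducible $H$-variety.
\end{itemize}
\end{dfn}

In particular, every pretheory is an $H$-presheaf.

\begin{ntt}[\bf The two pull-backs]\label{maps}
Let $H$ be a subgroup of an algebraic group $G$, and let $E$ be a $G$-torsor
over $k$. Like $G$, it is a smooth affine variety. Let
$\eta\colon\Spec K\to E$ be its generic point. (If $E$ is reducible, take the
generic point of any component.) Then
$$
G_K=\varprojlim_U\,(G\times U)\quad\text{and}\quad
\bar\hh_H(G_K)=\varinjlim_U\hh_H(G\times U),
$$
where $U$ runs through the open neighbourhoods of $\eta$ in $E$, and $H$ acts
on $G\times U$ by left multiplication on the first factor. The term $U=E$
gives a canonical map
$$
\kappa\colon\hh_H(G\times E)\too\bar\hh_H(G_K).
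$$

Let $p\colon G\times E\to\pt$ be the structure map and
$a\colon G\times E\to E$ the action. Both are $H$-equivariant. Both are flat,
since $a$ is the automorphism $(g,x)\mapsto(g,gx)$ followed by a projection.
Their composites with $\id\times\eta\colon G_K\to G\times E$ are the maps
$\varphi$ and $\psi_E$. The pull-backs along $\varphi$ and $\psi_E$ are, by
definition, the induced maps to the colimit:
\begin{equation}\label{defs}
\varphi_H^*=\kappa\circ p_H^*,\qquad (\psi_E)_H^*=\kappa\circ a_H^*.
\end{equation}
\end{ntt}

\section{Torsors and structure maps}

In this section we prove \cite[Thm.~4.4]{GZ} for an arbitrary presheaf, and
then treat generic torsors.

\begin{thm}\label{main}
Let $H\subset G$ be algebraic groups over $k$ and let $\hh_H$ be an
$H$-presheaf, for example an $H$-equivariant pretheory. Every $G$-torsor
$\pi\colon E\to\pt$ satisfies $\varphi_H^*=(\psi_E)_H^*\circ\pi_H^*$. Hence
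$$
\Image(\varphi_H^*)\subseteq\Image((\psi_E)_H^*)\quad\text{in }\bar\hh_H(G_K),
$$
with equality if $\pi_H^*$ is surjective.
\end{thm}

\begin{proof}
There is only one $k$-morphism $G\times E\to\pt$, so $p=\pi\circ a$.
By \eqref{defs},
\[
\varphi_H^*=\kappa\circ p_H^*=\kappa\circ a_H^*\circ\pi_H^*
=(\psi_E)_H^*\circ\pi_H^*.\qedhere
\]
\end{proof}

\begin{rem}
Let $x\in\hh_H(\pt)$. The preimage of $\varphi_H^*(x)$ found in \cite{GZ} is
the pull-back of $x$ along $E\xrightarrow{\rho}\GL_n\to\pt$. This composite is
$\pi$ for every choice of $\rho$, so the two proofs produce the same class
on~$E$.
\end{rem}

Now let $\hh_H$ be an essential pretheory, and let $l$ be the function field
of a smooth irreducible $k$-variety $Y$. A smooth $H_l$-variety over $l$ is
the generic fibre of a smooth family of $H$-varieties over an open subset of
$Y$, so it is an essentially smooth $H$-scheme over $k$. Thus $\hh_H$
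restricts to an $H_l$-presheaf over $l$, which we denote by~$\hh_{H_l}$.

\begin{cor}\label{generic}
For algebraic groups $H\subset G$ over $k$ there is a $G$-torsor $E$ over an
extension $l/k$, with function field $L$, such that every essential
$H$-equivariant pretheory satisfies
$$
\Image(\varphi_{H_l}^*)=\Image((\psi_E)_{H_l}^*)\quad
\text{in }\bar\hh_{H_l}(G_L).
$$
\end{cor}

\begin{proof}
Embed $G$ into some $\GL_n$. The quotient $Y=G\backslash\GL_n$ is a smooth
irreducible variety and $q\colon\GL_n\to Y$ is a $G$-torsor
\cite[1.10 and \S6]{Bo}. Put $l=k(Y)$ and let $\pi\colon E\to\Spec l$ be the
generic fibre of $q$.

We have $E=\varprojlim q^{-1}(W)$, where $W$ runs through the nonempty open
subsets of $Y$. Each $q^{-1}(W)$ is an $H$-stable open subset of the space
$\A^{n^2}_k$ of matrices, on which $H$ acts by left multiplication. The three
maps
$$
\hh_H(\pt)\too\hh_H(\A^{n^2}_k)\too\bar\hh_H(E)\too\hh_H(E)
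$$
are therefore surjective, by (H), (L) and (C) respectively. Their composite
is the pull-back along $E\to\Spec l\to\pt$. So
$\pi_{H_l}^*\colon\hh_H(\Spec l)\to\hh_H(E)$ is surjective, and
Theorem~\ref{main} over $l$ gives the equality.
\end{proof}

\begin{ex}
Theorem~\ref{main} applies to Thomason's groups $\QK_i(H,-)$ for all $i\ge0$
\cite{Th} and to the equivariant cycle cohomology of \cite[\S3]{GZ}, since
these are presheaves. Such theories need not satisfy (L), and then the first
step of the earlier proof can fail.

For instance, let $H$ be trivial and $\hh_H(X)=\mathcal O(X)^\times$. This
functor satisfies (H), but $\det\in\hh_H(\GL_n)$ does not come from the point.
Here the conclusion of Corollary~\ref{generic} fails as well. Indeed, take
$G=\Gm$ with coordinate $t$. Every $G$-torsor over a field $l$ is trivial, so
we may assume $E=G_l$. Then $\Image(\varphi_{H_l}^*)=l^\times$, whereas
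$(\psi_E)_{H_l}^*(t)=t(\eta)\cdot t$ is a nonconstant unit of $L[t,t^{-1}]$.
\end{ex}

\section{Rational classes on flag varieties}

In this section we express the results above in terms of characteristic and
restriction maps. Nothing here is needed for Section~3.

\smallbreak

Let $G$ be a split semisimple group and $B$ a Borel subgroup. As in
\cite{GZ}, we write $X/B$ for the quotient by the left action. Let $\hh$ be
$\CH^*$ or $\QK_0$, and let $\hh_B$ be its $B$-equivariant version. We use the
following standard facts.
\begin{itemize}
\item[(i)] The functor $\hh_B$ satisfies (H) and (L). For a $B$-torsor
$X\to X/B$ there is an isomorphism $\hh_B(X)\simeq\hh(X/B)$ compatible with
flat pull-backs \cite{EG}, \cite{Th}.

\smallbreak

\item[(ii)] If $f\colon Z\to Y$ is a morphism of smooth varieties with $Y$
irreducible, then the value of $\hh$ on the generic fibre is the colimit of
the groups $\hh(f^{-1}(W))$ over the nonempty open $W\subseteq Y$
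\cite[52.F]{EKM}, \cite[\S7, 2.2]{Qu}.

\smallbreak

\item[(iii)] The map $\hh(G/B)\to\hh((G/B)_F)$ is bijective for every field
extension $F/k$, because the classes of Schubert varieties form a basis of
both groups \cite{De}.
\end{itemize}

The {\it characteristic map} is the pull-back
$\cc\colon\hh_B(\pt)\to\hh_B(G)\simeq\hh(G/B)$. For a $G$-torsor $E$ with
function field $K$, facts (i), (ii) and (iii) give in turn
$$
\bar\hh_B(G_K)\simeq\varinjlim_U\hh(G/B\times U)\simeq\hh((G/B)_K)
\simeq\hh(G/B).
$$
This identifies $\varphi_B^*$ with $\cc$, since $p$ factors through the
projection $G\times E\to G$. The map $\psi_E$ is the trivialization
$G_K\simeq E_K$, $g\mapsto g\eta$, followed by the projection $E_K\to E$.
Passing to quotients by $B$, we see that $(\psi_E)_B^*$ becomes the
{\it restriction map}
$$
\res\colon\hh(E/B)\too\hh((E/B)_K)\simeq\hh((G/B)_K)\simeq\hh(G/B).
$$
Finally, the one instance of (C) used in Corollary~\ref{generic} follows from
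(i) and from (ii) applied to $\GL_n/B\to Y$. We thus recover the theorem of
Karpenko--Merkurjev for Borel subgroups and its $\QK_0$-version from
\cite[\S5]{GZ}.

\begin{cor}
Let $\hh=\CH^*$ or $\QK_0$. For every $G$-torsor $E$ the triangle
$$
\xymatrix{
\hh_B(\pt)\ar[r]^-{\pi_B^*}\ar[dr]_-{\cc} & \hh(E/B)\ar[d]^-{\res}\\
 & \hh(G/B)
}
$$
commutes, so $\Image(\cc)\subseteq\Image(\res)$. The two images coincide for
the torsor over $l$ constructed in Corollary~\ref{generic}.
\end{cor}

\begin{ex}[Line bundles]
A character $\chi$ of $B$ defines an action of $B$ on $\A^1_k$, that is, an
equivariant line bundle on $\pt$. Its pull-back along $\pi$ descends to the
line bundle $L_{E/B}(\chi)=(\A^1_k\times E)/B$ on $E/B$. For a field
extension $F/k$ and any point $e\in E(F)$, the isomorphism $G_F\to E_F$,
$g\mapsto ge$, is $B$-equivariant. It therefore identifies $L_{G/B}(\chi)_F$
with $L_{E/B}(\chi)_F$. Hence the class of $L_{G/B}(\chi)$ and its first Chern
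class are rational, whichever trivialization is used. This is the familiar
special case of Theorem~\ref{main} mentioned in the introduction.
\end{ex}

\end{document}
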